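\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Light-cone Gauge NSR Strings in Noncritical Dimensions\\[1ex]
---Spin Fields of the $X^{\pm}$ CFT at All Genera---}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
In the conformal gauge, the longitudinal directions of a noncritical
light-cone gauge superstring are described by an interacting superconformal
field theory, the $X^{\pm}$ CFT. Its Ramond sector has so far been treated
on the sphere, through a change of variables which mixes it with the ghosts.
We show that the theory has free variables of its own, for every value of
the central charge. This makes its spin fields explicit, and allows us to
construct its correlation functions at any genus with any Neveu-Schwarz and
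Ramond punctures. They involve one operator at each zero of
$\partial X^{+}$, which superconformal invariance fixes uniquely. For an
arbitrary transverse superconformal field theory, we obtain BRST invariant
vertex operators in all sectors and a no-ghost theorem. We then show that the
integrand of every noncritical light-cone gauge amplitude equals a BRST
invariant correlation function, for every genus and spin structure. The
momentum dependent insertions at the interaction points, present in the
earlier noncritical formulas, are not needed.
\end{abstract}
\end{titlepage}

\section{Introduction}

Light-cone gauge string field theory can be written down for a transverse
worldsheet theory of any central charge, at the price of Lorentz invariance.
Baba, Ishibashi and Murakami used this freedom to regularize the contact term
divergences~\cite{BIM3}. The case that the regularization respects the gauge
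symmetry rests on a second description of the noncritical string. In the
conformal gauge it is a BRST invariant theory, whose longitudinal part is an
interacting theory called the $X^{\pm}$ CFT~\cite{BIM1,BIM2}.

This description is incomplete in the Ramond (R) sector. Ishibashi and
Murakami~\cite{IMR} found free variables for the $X^{\pm}$ CFT together with
the ghosts on the sphere, and defined spin fields indirectly through them.
They obtained a BRST invariant form of the tree amplitudes with (NS,NS) and
(R,R) lines, and later included spacetime fermions, still at tree
level~\cite{IMF}. At higher genus they constructed the $X^{\pm}$ CFT with
Neveu-Schwarz (NS) punctures~\cite{IMW}, and treated the amplitudes for
even~\cite{IME} and odd~\cite{IMO} spin structures with all external lines in
the (NS,NS) sector. We know of no construction with spin fields beyond the
sphere. The known amplitudes also contain an extra operator for each external
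line, called $\mathcal{S}_{r}^{-1}$ in Ref.~\cite{IMR}. It depends on the
momentum of the line and sits at the point where the line interacts.

In this paper we remove these restrictions. The transverse theory is any
$N=(1,1)$ superconformal field theory with central charge
\begin{equation}
c_{\perp}=12-12k .
\end{equation}
Free fields in $d$ dimensions have $k=(10-d)/8$, and the linear dilaton
background of Ref.~\cite{ILD} has $k=Q^{2}$. Our main result is that the
supersymmetric $X^{\pm}$ CFT can be solved by free fields without any use of
the ghosts, for every $k$, in both sectors and at every genus. With this
solution we construct vertex operators for all on-shell transverse states and
show that they exhaust the relative BRST cohomology. We also derive the
BRST invariant form of all the noncritical amplitudes, eq.(\ref{eq:main}). It
has the same insertions as a critical amplitude.

Several ingredients have precedents. A bosonic improvement term
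$\partial^{2}\ln\partial X^{+}$ is known from the semi-light-cone gauge
Green-Schwarz string~\cite{BM,KY}. We use a worldsheet supersymmetric version
of it. The algebra involved is a localization of the $N=1$ super
Heisenberg-Virasoro algebra at level zero, for which other free field
realizations were studied in Ref.~\cite{AJR}. The ``$\pm$ number'' by which we
organize the calculation is taken from Refs.~\cite{BIM3,IMF}, and similar
counting is used in Refs.~\cite{KZ,EM}. The use of pictures $-2$ and $0$ for
odd spin structures is from Ref.~\cite{IMO}. For $k=0$ the longitudinal theory
is free, and the cancellation between longitudinal modes and ghosts goes back
to Refs.~\cite{DG,ADP}. Our concern is $k\neq0$, where the conformal gauge
theory with Ramond punctures must first be constructed.

The free variables and the spin fields are introduced in
section~\ref{sec:free}. In section~\ref{sec:corr} we construct the correlation
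functions and prove their Ward identities. Section~\ref{sec:vo} treats the
vertex operators and section~\ref{sec:amp} the amplitudes.
Section~\ref{sec:concl} contains conclusions. Appendix~\ref{app:inv} proves an
algebraic lemma which is used twice, and appendix~\ref{app:Z} evaluates one
free field correlation function.

\section{Free variables}\label{sec:free}

We display the left-moving formulas and mark right-movers by a tilde. Contour
integrals include the factor $1/2\pi i$.

\subsection{Supersymmetric $X^{\pm}$ CFT}

We write the superfields of Refs.~\cite{BIM2,IMR} in components as
\begin{equation}
2iD\mathcal{X}^{+}=\psi^{+}+\theta P^{+},\qquad
-\tfrac{i}{2}D\mathcal{X}^{-}=\hat{\psi}^{-}+\theta\hat{P}^{-}.
\end{equation}
The field $P^{+}$ is taken to be invertible. Functions of $P^{+}$, $\psi^{+}$
and their derivatives will be called plus fields. They have regular OPE's with
each other, while
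\begin{equation}
P^{+}(z)\hat{P}^{-}(w)\sim\frac{1}{(z-w)^{2}},\qquad
\psi^{+}(z)\hat{\psi}^{-}(w)\sim\frac{1}{z-w}.
\label{eq:ope}
\end{equation}
The hatted fields have singular OPE's with each other, proportional to $k$.
This is the interaction.

In formulas containing only plus fields we abbreviate $P=P^{+}$,
$\psi=\psi^{+}$, and denote $\partial$ by a prime. The left-moving part of the
super Liouville field $\ln(D\Theta^{+})^{2}$ of Ref.~\cite{IMR} is
$\Phi+\theta\chi$, up to a constant, with
\begin{equation}
\Phi=\ln P+\frac{\psi\psi'}{P^{2}},\qquad
\chi=\frac{2\psi'}{P}-\frac{\psi P'}{P^{2}}.
\end{equation}
The super energy-momentum tensor is $\frac12G+\theta T$, where
\begin{align}
G&=\psi^{+}\hat{P}^{-}+P^{+}\hat{\psi}^{-}+k\,(2\chi'-\chi\Phi'),\nonumber\\
T&=P^{+}\hat{P}^{-}
+\tfrac12(\partial\psi^{+}\hat{\psi}^{-}-\psi^{+}\partial\hat{\psi}^{-})
+k\left(\Phi''-\tfrac12\Phi'^{2}+\tfrac12\chi\chi'\right).
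\label{eq:TGint}
\end{align}
The terms proportional to $k$ are the super Schwarzian derivative. These
operators generate the super Virasoro algebra with $c=3+12k$~\cite{BIM2}.

\subsection{Free fields}

Let $P^{\pm},\psi^{\pm}$ be free fields, whose only singular OPE's are those
of eq.(\ref{eq:ope}) without the hats. Their $c=3$ generators are
\begin{equation}
G^{f}=\psi^{+}P^{-}+P^{+}\psi^{-},\qquad
T^{f}=P^{+}P^{-}+\tfrac12(\partial\psi^{+}\psi^{-}-\psi^{+}\partial\psi^{-}).
\end{equation}
We will show that the $X^{\pm}$ CFT has the operator algebra of these free
fields, with
\begin{equation}
G=G^{f}+k\,\partial\chi,\qquad T=T^{f}+\frac{k}{2}\,\partial^{2}\Phi .
\label{eq:TG}
\end{equation}

Since $G^{f}$ and $T^{f}$ are linear in $P^{-},\psi^{-}$, they act on plus
fields by single contractions. For functions $\epsilon(z)$ and $v(z)$, the
charges $\oint\epsilon G^{f}$ and $\oint vT^{f}$ therefore act as an odd
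derivation $\delta_{\epsilon}$ and an even derivation $\delta_{v}$:
\begin{equation}
\delta_{\epsilon}\psi=\epsilon P,\quad
\delta_{\epsilon}P=(\epsilon\psi)',\quad
\delta_{v}\psi=v\psi'+\tfrac12v'\psi,\quad
\delta_{v}P=(vP)'.
\label{eq:var}
\end{equation}
Substitution gives
\begin{equation}
\delta_{\epsilon}\Phi=\epsilon\chi,\quad
\delta_{\epsilon}\chi=\epsilon\Phi'+2\epsilon',\quad
\delta_{v}\Phi=v\Phi'+v',\quad
\delta_{v}\chi=v\chi'+\tfrac12v'\chi .
\label{eq:varPhi}
\end{equation}
The OPE's of the operators (\ref{eq:TG}) have no terms of order $k^{2}$. By
eq.(\ref{eq:varPhi}), the terms of order $k$ are
\begin{align}
G(z)G(w)&:\quad \frac{8k}{(z-w)^{3}}+\frac{k\Phi''(w)}{z-w},\nonumber\\
T(z)G(w)&:\quad \frac{3k\chi'(w)}{2(z-w)^{2}}+\frac{k\chi''(w)}{z-w},\nonumber\\
T(z)T(w)&:\quad \frac{6k}{(z-w)^{4}}+\frac{k\Phi''(w)}{(z-w)^{2}}
+\frac{k\Phi'''(w)}{2(z-w)}.
\end{align}
Thus eq.(\ref{eq:TG}) gives the super Virasoro algebra with $c=3+12k$.

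To recover the interacting variables, let $\delta=\delta_{\epsilon=1}$, so
that $\delta^{2}=\partial$, and put
\begin{gather}
\hat{P}^{-}=P^{-}+k\,\partial Y,\qquad \hat{\psi}^{-}=\psi^{-}+k\,\delta Y,
\label{eq:shift}\\
Y=-\frac{P'}{2P^{2}}-\frac{3\psi\psi''}{2P^{3}}+\frac{4\psi\psi'P'}{P^{4}}.
\nonumber
\end{gather}
One finds
\begin{equation}
\psi Y'+P\,\delta Y
=-\frac{2\psi''}{P}+\frac{5\psi'P'+\psi P''}{P^{2}}
-\frac{3\psi P'^{2}+2\psi\psi'\psi''}{P^{3}}
=\chi\Phi'-\chi' .
\end{equation}
This identity turns $G$ in eq.(\ref{eq:TGint}) into $G$ in eq.(\ref{eq:TG}).
Applying $\delta$ to it does the same for $T$. The OPE's (\ref{eq:ope}) are
unaffected by the shift.

It remains to see that the fields (\ref{eq:shift}) have the same mutual OPE's
as those of Ref.~\cite{BIM2}. The terms of $(T,G)/P$ linear in the hatted
fields are $(1+A)(\hat{P}^{-},\hat{\psi}^{-})$, where
\begin{equation}
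A(u,\eta)=\Bigl(\frac{\psi'\eta-\psi\eta'}{2P},\frac{\psi u}{P}\Bigr),\qquad
A^{2}(u,\eta)=\frac{\psi\psi'}{P^{2}}\Bigl(-u,\frac{\eta}{2}\Bigr),\qquad
A^{3}=0 .
\end{equation}
Hence eq.(\ref{eq:TGint}) can be solved for the hatted fields in terms of $T$,
$G$ and plus fields. The ordering corrections involve only
eq.(\ref{eq:ope}), so the solution is the same in the two theories. The OPE's
among $T$, $G$ and the plus fields are also the same. Therefore all the OPE's
agree.

\subsection{Spin fields}

Bosonize the free fermions as $\psi^{\pm}=e^{\pm iH}$. We denote by
$|p,s\rangle$ the state of the free field operator
\begin{equation}
e^{isH}\,e^{-ip^{+}X^{-}-ip^{-}X^{+}},\qquad \alpha\equiv2p^{+}\neq0 .
\label{eq:ground}
\end{equation}
The NS ground state has $s=0$, and the spin fields have $s=\pm\frac12$. The
zero modes are $P^{+}_{0}=\alpha$ and $P^{-}_{0}=-p^{-}/2$, and
$\psi^{+}_{0}|p,\frac12\rangle=0$.

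Inverse powers of $P^{+}$ are defined on these Fock spaces by expanding around
$\alpha/z$. Each of their modes gives a finite sum on each state, because the
modes of plus fields (anti)commute with each other and shift the level by a
definite amount. So the $X^{\pm}$ CFT acts on the free Fock spaces in both
sectors.

The field $\Phi+\ln z$ is a Laurent series, so $\partial^{2}\Phi$ has zero
mode $1$. Also $\chi$ vanishes for $P=\alpha/z$, $\psi=\psi^{+}_{0}z^{-1/2}$.
It follows that
\begin{gather}
L_{0}|p,s\rangle=\Bigl(-p^{+}p^{-}+\frac{s^{2}}{2}+\frac{k}{2}\Bigr)|p,s\rangle ,
\label{eq:L0}\\
G_{0}|p,\tfrac12\rangle=\alpha\,|p,-\tfrac12\rangle,\qquad
G_{0}|p,-\tfrac12\rangle=-\tfrac12p^{-}|p,\tfrac12\rangle .\nonumber
\end{gather}
These relations satisfy $G_{0}^{2}=L_{0}-c/24$, as they must.

\section{Correlation functions}\label{sec:corr}

\subsection{Light-cone diagrams}

Let $\Sigma$ have genus $g$ and punctures $Z_{r}$ $(r=1,\dots,N)$, with
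$M\equiv2g-2+N>0$. For real nonzero $\alpha_{r}$ with sum zero, there is a
unique differential $d\rho$ with simple poles of residue $\alpha_{r}$ at
$Z_{r}$ and imaginary periods. Its zeros $z_{I}$ $(I=1,\dots,M)$ are the
interaction points. We assume that they are simple, which is the generic case.
States at $Z_{r}$ and $z_{I}$ are inserted in the local coordinates $w_{r}$
and $y_{I}$ defined by
\begin{equation}
\rho=\rho(z_{I^{(r)}})+\alpha_{r}\ln w_{r},\qquad
\rho=\rho(z_{I})+\tfrac12y_{I}^{2}.
\label{eq:coord}
\end{equation}
Here $z_{I^{(r)}}$ is the point where the $r$th string interacts, and we put
$\tau_{r}=\mathrm{Re}\,\rho(z_{I^{(r)}})$.

The $M-1$ differences $\rho(z_{I})-\rho(z_{M})$ and the $2g$ imaginary periods
are local coordinates on the moduli space~\cite{GW}. The lengths and twists of
the Feynman diagram are linear functions of them. Each is varied by cutting
along a closed contour and regluing with a translation of $\rho$. The contour
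is a small circle around $z_{I}$ in the first case. In the second it is a
homology cycle $C_{j}$, and the translation is imaginary.

Unless stated otherwise, correlation functions are taken in the metric
$|d\rho|^{2}$. For central charge $c$, they are $e^{-c\Gamma/24}$ times those
in a smooth metric, where $\Gamma$ is the regularized Liouville
action~\cite{IMW}. Their variation under the above regluing is the insertion
of $\oint d\rho\,T(\rho)$ and its right-moving counterpart.

In the free theory, the operators (\ref{eq:ground}) give $P^{+}$ the
expectation value $\partial\rho$. We write $P^{+}=\partial\rho+\delta P^{+}$
and expand all plus fields in $\delta P^{+}$. We assign the $\pm$ number
\begin{equation}
+1\ \text{to}\ \delta P^{+},\psi^{+},\qquad
-1\ \text{to}\ P^{-},\psi^{-},\qquad
s\ \text{to}\ |p,s\rangle ,
\end{equation}
and likewise for the right-movers. Momenta, ghosts and transverse operators
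have $\pm$ number $0$. Since $\partial\rho=\alpha_{r}/w_{r}$ exactly near
$Z_{r}$, the oscillators of $P^{+}$ there belong to $\delta P^{+}$.

The $\psi^{\pm}$ charge is conserved, and every $\delta P^{+}$ must be
contracted with a $P^{-}$ or $\tilde{P}^{-}$. This gives the rule used
throughout:
\begin{quote}
A free correlation function vanishes if its total $\pm$ number is positive. If
the total is zero, the expectation values of $P^{-},\tilde{P}^{-}$ do not
contribute.
\end{quote}

\subsection{Operator insertions}

The free vacuum at $z_{I}$ is not a superconformal vacuum of the $X^{\pm}$
CFT, because the improvement terms in eq.(\ref{eq:TG}) have poles where
$P^{+}$ vanishes. We need a state $\mathcal{O}$ there such that
\begin{equation}
L_{n}\mathcal{O}=G_{\nu}\mathcal{O}=0\qquad(n\geq-1,\ \nu\geq-\tfrac12).
\label{eq:Oinv}
\end{equation}
We look for it among the formal series in the creation operators $a_{j}$ and
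$\lambda_{j}$ of the plus fields, defined by
\begin{equation}
P^{+}=y+\sum_{j\geq0}a_{j}y^{j},\qquad \psi^{+}=\sum_{j\geq0}\lambda_{j}y^{j}.
\label{eq:germ}
\end{equation}
On such series the generators act as
\begin{equation}
L_{n}=\delta_{v}+\frac{k}{2}\oint dy\,v\,\Phi'',\qquad
G_{\nu}=\delta_{\epsilon}+k\oint dy\,\epsilon\,\chi',
\label{eq:LGlocal}
\end{equation}
with $v=y^{n+1}$ and $\epsilon=y^{\nu+1/2}$. They form a Lie superalgebra
without central term. By eq.(\ref{eq:var}), the only terms which lower the
$\pm$ number are
\begin{equation}
(n+2)\frac{\partial}{\partial a_{n+1}}\ \ \text{in}\ L_{n},\qquad
\frac{\partial}{\partial\lambda_{\nu+3/2}}\ \ \text{in}\ G_{\nu}.
\end{equation}
Every variable except $\lambda_{0}$ occurs exactly once in this list. By
appendix~\ref{app:inv}, the solutions of eq.(\ref{eq:Oinv}) correspond one to
one to functions of $\lambda_{0}$. A single odd variable has no nonconstant
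even function. Hence \emph{there is exactly one Grassmann even solution of the
form $\mathcal{O}=1+\cdots$}.

This solution has finitely many terms of each $\pm$ number. Indeed, consider
\begin{equation}
\mathcal{D}=\sum_{j}(j-1)a_{j}\frac{\partial}{\partial a_{j}}
+\sum_{j}\bigl(j-\tfrac32\bigr)\lambda_{j}\frac{\partial}{\partial\lambda_{j}}.
\end{equation}
It satisfies $[\mathcal{D},L_{n}]=-nL_{n}$ and
$[\mathcal{D},G_{\nu}]=-\nu G_{\nu}$. So $\mathcal{D}\mathcal{O}$ is an even
solution without constant term, and it vanishes. The $\mathcal{D}$-weights of
the variables are bounded below, so only finitely many monomials of a given
degree have weight zero.

Solving eq.(\ref{eq:Oinv}) in the lowest orders gives
\begin{equation}
\mathcal{O}=\bigl(P'(y_{*})\bigr)^{k/4}
\Bigl[1+\frac{k}{4}\bigl(2\lambda_{2}\lambda_{1}-10\lambda_{3}\lambda_{0}\bigr)
+\cdots\Bigr],
\end{equation}
where $y_{*}$ is the zero of $P^{+}$. The first factor is the power of
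$\partial^{2}\rho(z_{I})$ familiar from the super Liouville
action~\cite{Berk,IMR}. Below we use only that $\mathcal{O}$ is even and
starts with $1$.

\subsection{Correlation functions in terms of the free variables}

The free fields are global tensors on $\Sigma$, but the improvement terms in
eq.(\ref{eq:TG}) are not covariant. Away from $Z_{r}$ and $z_{I}$ this causes
no difficulty, since $\rho$ is a coordinate defined up to translations. We use
eq.(\ref{eq:TG}) in this coordinate. In any other coordinate we define
$\mathcal{G}$ and $\mathcal{T}$ by the transformation laws of a supercurrent
and of an energy-momentum tensor with $c=3+12k$.

Let $x$ be one of the coordinates (\ref{eq:coord}), so that
$\partial\rho\propto x^{m}$, with $m=-1$ at $Z_{r}$ and $m=1$ at $z_{I}$. The
field $\ell\equiv\Phi-\ln\partial\rho$ is a single-valued scalar, and all its
terms have positive $\pm$ number. The field $\chi$ is a $\frac12$-differential.
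Using $\{\rho,x\}=-m(m+2)/2x^{2}$, we get
\begin{align}
\mathcal{G}(x)&=G^{f}+k\Bigl(\chi'-\frac{m}{2x}\chi\Bigr),\nonumber\\
\mathcal{T}(x)&=T^{f}+\frac{k}{2}\Bigl(\ell''-\frac{m}{x}\ell'\Bigr)
-\frac{km(m+2)}{2x^{2}}.
\label{eq:global}
\end{align}
These differ from eq.(\ref{eq:TG}) in the coordinate $x$, but the difference
is a similarity transformation. Define
\begin{equation}
K=\exp\Bigl(\frac{km}{2}\oint\frac{dx}{x}\,\ell(x)\Bigr).
\end{equation}
From eq.(\ref{eq:varPhi}) we have $\delta_{\epsilon}\ell=\epsilon\chi$ and
$\delta_{v}\ell=v\ell'+mv/x+v'$. All double commutators with the exponent of
$K$ vanish, so
\begin{equation}
K^{-1}G^{f}K=G^{f}+\frac{km}{2x}\chi,\qquad
K^{-1}T^{f}K=T^{f}+\frac{km}{2}\Bigl(\frac{\ell'}{x}+\frac{m+1}{x^{2}}\Bigr).
\end{equation}
Plus fields commute with $K$, and $\Phi''=\ell''-m/x^{2}$. Therefore
\begin{equation}
\mathcal{G}(x)\,K=K\,G(x),\qquad \mathcal{T}(x)\,K=K\,T(x).
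\label{eq:intertwine}
\end{equation}

We can now define the correlation functions of the $X^{\pm}$ CFT. For
arbitrary Fock states $U_{r}$, in any of the four sectors, we put
\begin{equation}
\Bigl\langle\prod_{r}U_{r}\Bigr\rangle_{k}\equiv
\Bigl\langle\prod_{r}\bigl(K\tilde{K}U_{r}\bigr)(Z_{r})
\prod_{I}\bigl(K\tilde{K}\,\mathcal{O}\tilde{\mathcal{O}}\bigr)(z_{I})
\Bigr\rangle_{\mathrm{free}} .
\label{eq:def}
\end{equation}
An operator placed at $z_{I}$ acts on $\mathcal{O}\tilde{\mathcal{O}}$ before
$K\tilde{K}$ does. Both $K$ and $\mathcal{O}$ equal $1$ plus terms of positive
$\pm$ number. The right hand side is thus a finite sum of free correlation
functions, also when further fields are inserted.

\subsubsection*{Ward identities}

First, $\mathcal{G}$ and $\mathcal{T}$ are holomorphic away from the
insertions, because they are built from holomorphic free fields. By
eq.(\ref{eq:intertwine}), they act on $U_{r}$ as the generators
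(\ref{eq:TG}). By eqs.(\ref{eq:intertwine}) and (\ref{eq:Oinv}), they are
regular at $z_{I}$. The fields $P^{+}$ and $\psi^{+}$ are regular there as
well, since $K\mathcal{O}$ contains only plus fields. All the contour
deformation arguments of a superconformal field theory are therefore valid.

Second, $\mathcal{T}$ generates the variations of the moduli. Regluing along a
closed contour does not change the coordinates (\ref{eq:coord}) on their
discs, apart from the usual choice of the origin of $\ln w_{r}$. So it leaves
the insertions in eq.(\ref{eq:def}) unchanged, and the variation is the
insertion of
\begin{equation}
\oint d\rho\,T^{f}(\rho)=\oint d\rho\,\mathcal{T}(\rho).
\label{eq:moduli}
\end{equation}
The equality holds because $\partial_{\rho}^{2}\ell$ is the derivative of a
single-valued field. The dependence of eq.(\ref{eq:def}) on the moduli is thus
the one that conformal invariance requires.

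\subsubsection*{Correlation functions of the spin fields}

For ground states, only the leading terms of $K$ and $\mathcal{O}$ contribute.
Let us pass to a smooth metric and to a general coordinate $z$, with
$w_{r}\simeq e^{-\bar{N}^{rr}_{00}}(z-Z_{r})$. Using $c=3+12k$ and
eq.(\ref{eq:L0}), we obtain for any genus and any spins
\begin{equation}
\Bigl\langle\prod_{r}|p_{r},s_{r},\tilde{s}_{r}\rangle\Bigr\rangle_{k}
=e^{\frac{k}{2}\Gamma}\prod_{r}e^{-k\,\mathrm{Re}\bar{N}^{rr}_{00}}\;
\Bigl\langle\prod_{r}|p_{r},s_{r},\tilde{s}_{r}\rangle\Bigr\rangle_{\mathrm{free}}.
\end{equation}
The factor $e^{k\Gamma/2}$ is the known partition function~\cite{IMW}. The
second factor cancels the dependence of $\Gamma$ on the choice of the points
$z_{I^{(r)}}$. In Ref.~\cite{IMR} it is supplied by $\mathcal{S}_{r}^{-1}$ and
a shift of $p_{r}^{-}$, while here it follows from eq.(\ref{eq:L0}). On the
sphere, the two factors combine into
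\begin{equation}
\Bigl|\sum_{r}\alpha_{r}Z_{r}\Bigr|^{-2k}\prod_{r}|\alpha_{r}|^{k}
\prod_{I}|\partial^{2}\rho(z_{I})|^{k/2}.
\end{equation}

\section{Vertex operators}\label{sec:vo}

We now add the transverse theory and the ghosts. We assume that the transverse
states are graded by fermion parity, and that the spectrum of $L_{0}^{\perp}$
is bounded below at fixed transverse momenta. The matter generators
$L^{\mathrm{m}}_{n}=L_{n}+L_{n}^{\perp}$ and
$G^{\mathrm{m}}_{\nu}=G_{\nu}+G_{\nu}^{\perp}$ have $c=15$, so the BRST charge
$Q_{\mathrm{B}}$ is nilpotent. Our ghost conventions are those of
Ref.~\cite{Pol}:
\begin{gather}
c(z)b(w)\sim\frac{1}{z-w},\qquad \gamma(z)\beta(w)\sim\frac{1}{z-w},\nonumber\\
[Q_{\mathrm{B}},\beta]=G^{\mathrm{m}}+\partial\beta\,c
+\tfrac32\beta\,\partial c-2b\gamma .
\label{eq:ghostconv}
\end{gather}

\subsection{Primary states}

Let $v$ be any transverse state of weight $h$. Take $s_{0}=0$ in the NS sector
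and $s_{0}=\frac12$ in the R sector. Consider the states obtained from
$|p,s_{0}\rangle$ by the creation operators $P^{+}_{-n},\psi^{+}_{-\nu}$
$(n,\nu>0)$, with arbitrary transverse states as coefficients. The generators
with $n,\nu>0$ preserve this space, and their improvement terms vanish on it.
They act as
\begin{equation}
L^{\mathrm{m}}_{n}=n\alpha\frac{\partial}{\partial P^{+}_{-n}}+\cdots,\qquad
G^{\mathrm{m}}_{\nu}=\alpha\frac{\partial}{\partial\psi^{+}_{-\nu}}+\cdots,
\end{equation}
where the omitted terms preserve the $\pm$ number. By appendix~\ref{app:inv},
there is a unique state
\begin{equation}
V=\Bigl(1-\sum_{n>0}\frac{P^{+}_{-n}L^{\perp}_{n}}{n\alpha}
-\sum_{\nu>0}\frac{\psi^{+}_{-\nu}G^{\perp}_{\nu}}{\alpha}+\cdots\Bigr)
|p,s_{0}\rangle\otimes v
\end{equation}
annihilated by all of them. By uniqueness it has the same weight as its first
term, and so the series terminates. This extends the DDF
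construction~\cite{DDF} to any transverse theory.

\subsection{BRST invariant vertex operators}

We define vertex operators $\mathcal{V}^{(s)}$ of picture number $-1-s$ by
\begin{align}
\text{NS}:\quad&\mathcal{V}^{(0)}=c\,e^{-\phi}V,\qquad
\mathcal{V}^{(1)}=\alpha^{-1}c\,e^{-2\phi}\psi^{+}_{-1/2}V,\nonumber\\
&\mathcal{V}^{(-1)}=\bigl(c\,G^{\mathrm{m}}_{-1/2}+\gamma\bigr)V,\nonumber\\
\text{R}:\quad&\mathcal{V}^{(1/2)}=\alpha^{-1/2}c\,e^{-3\phi/2}V,\qquad
\mathcal{V}^{(-1/2)}=\alpha^{-1/2}c\,e^{-\phi/2}G^{\mathrm{m}}_{0}V .
\label{eq:vertex}
\end{align}
All are annihilated by $b_{0}$. By eq.(\ref{eq:L0}), they have weight zero when
\begin{equation}
p^{+}p^{-}=h-\frac{c_{\perp}}{24}.
\label{eq:onshell}
\end{equation}
This is the light-cone gauge mass shell condition in both sectors, with no
shift of $p^{-}$.

A weight zero operator $c\,e^{q\phi}U$ with $q\leq-\frac12$ is BRST invariant
if $U$ is annihilated by $L^{\mathrm{m}}_{n}$ for $n>0$ and by
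$G^{\mathrm{m}}_{\nu}$ for $\nu\geq-q-\frac12$. This covers
$\mathcal{V}^{(0)}$ and $\mathcal{V}^{(1/2)}$ at once. For
$\mathcal{V}^{(-1/2)}$ we also use $(G^{\mathrm{m}}_{0})^{2}V=0$, which is
eq.(\ref{eq:onshell}). For $\mathcal{V}^{(1)}$ we use that the positive modes
of $P^{+}$ and $\psi^{+}$ annihilate $V$. Finally, $\mathcal{V}^{(-1)}$ is the
usual picture zero operator made from a superprimary of weight $\frac12$.

The only parts of $G^{\mathrm{m}}_{0}$ and $G^{\mathrm{m}}_{-1/2}$ with
negative $\pm$ number are $\alpha\psi^{-}_{0}$ and $\alpha\psi^{-}_{-1/2}$. In
all five cases, therefore,
\begin{equation}
\mathcal{V}^{(s)}=\alpha^{-s}\,c\,e^{-(1+s)\phi}\,|p,s\rangle\otimes v
+(\text{terms of $\pm$ number}>s).
\label{eq:leading}
\end{equation}
Closed string vertex operators $\mathcal{V}^{(s,\tilde{s})}$ are obtained by
applying the construction to both chiralities of a level-matched state.

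\subsection{No-ghost theorem}

In the pictures $-1$, $-\frac12$ and $-\frac32$, the on-shell operators
(\ref{eq:vertex}) represent the whole BRST cohomology on the states with
$b_{0}=L_{0}^{\mathrm{tot}}=0$. To see this, we apply the argument of Kato and
Ogawa~\cite{KO}. The improvement terms do not lower the $\pm$ number. The part
of $Q_{\mathrm{B}}$ which does is therefore independent of $k$:
\begin{equation}
Q_{-1}=\alpha\Bigl(\sum_{n\neq0}c_{-n}P^{-}_{n}
+\sum_{\nu}\gamma_{-\nu}\psi^{-}_{\nu}\Bigr).
\end{equation}
It pairs every longitudinal oscillator with a ghost oscillator, so its
cohomology contains neither. In the R sector there is also the term
$\gamma_{0}\psi^{-}_{0}$. In picture $-\frac12$ this acts on polynomials in
$\gamma_{0}$ and leaves only $s=-\frac12$. In picture $-\frac32$ it acts on
polynomials in $\beta_{0}$ and leaves only $s=\frac12$.

Thus the cohomology of $Q_{-1}$ is spanned by the leading terms in
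eq.(\ref{eq:leading}), which all have the same ghost number. The $\pm$ number
is bounded on the states with $L_{0}^{\mathrm{tot}}=0$. The spectral sequence
of this filtration therefore collapses, and the cohomology of
$Q_{\mathrm{B}}$ is isomorphic to the space of on-shell transverse states.

\section{Amplitudes}\label{sec:amp}

\subsection{Light-cone gauge and conformal gauge integrands}

A $g$-loop light-cone gauge amplitude is a sum over spin structures of an
integral over the moduli of section~3.1, with a constant measure. For external
states $v_{r}$, the integrand is~\cite{IMR,IME}
\begin{equation}
F^{\mathrm{LC}}=\mathcal{E}\,
\Bigl\langle\prod_{I=1}^{M}G^{\perp}\tilde{G}^{\perp}(z_{I})
\prod_{r=1}^{N}v_{r}(Z_{r})\Bigr\rangle_{\perp},
\label{eq:FLC}
\end{equation}
where
\begin{equation}
\mathcal{E}=(2\pi)^{2}\delta\Bigl(\sum_{r}p_{r}^{+}\Bigr)
\delta\Bigl(\sum_{r}p_{r}^{-}\Bigr)\prod_{r}\alpha_{r}e^{-p_{r}^{-}\tau_{r}} .
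\end{equation}
The usual factors $e^{-c_{\perp}\Gamma/24}$ and
$|\partial^{2}\rho(z_{I})|^{-3/2}$ are contained in our choice of metric and
coordinates. Powers of $\alpha_{r}$ in the normalization of fermion wave
functions are included in $v_{r}$.

For the conformal gauge expression, define
\begin{equation}
\hat{b}=\frac{b}{\partial\rho},\qquad \hat{c}=\partial\rho\,c,\qquad
\hat{\beta}=\frac{\beta}{\partial\rho},\qquad
\hat{\gamma}=\partial\rho\,\gamma .
\end{equation}
Up to constants, the antighost insertions for our moduli are
\begin{equation}
B_{I}=\oint_{z_{I}}\hat{b}\,dz,\qquad
\tilde{B}_{I}=\oint_{z_{I}}\hat{\tilde{b}}\,d\bar{z},\qquad
\mathcal{B}_{j}=\oint_{C_{j}}\bigl(\hat{b}\,dz+\hat{\tilde{b}}\,d\bar{z}\bigr).
\end{equation}
Let $X=\{Q_{\mathrm{B}},\xi\}$ be the picture changing operator. We consider
\begin{equation}
F^{\mathrm{conf}}=\Bigl\langle\prod_{j=1}^{2g}\mathcal{B}_{j}
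\prod_{I=1}^{M-1}B_{I}\tilde{B}_{I}\prod_{I=1}^{M}X\tilde{X}(z_{I})
\prod_{r=1}^{N}\mathcal{V}_{r}^{(s_{r},\tilde{s}_{r})}(Z_{r})\Bigr\rangle ,
\label{eq:Fconf}
\end{equation}
where the longitudinal part is evaluated by eq.(\ref{eq:def}). Picture number
conservation requires $\sum s_{r}=\sum\tilde{s}_{r}=0$.

This expression is BRST invariant. By section~3.3, the BRST current is
holomorphic and has no singularity at $z_{I}$ other than that due to the
inserted operators. It commutes with $X$ and with the on-shell vertex
operators. By eq.(\ref{eq:moduli}), it turns each antighost insertion into the
derivative with respect to the corresponding modulus. Hence a state which is
BRST exact in the complex of section~4.3 gives a total derivative.

The pictures are chosen as follows for each chirality. If there are R
punctures, half of them have $s_{r}=\frac12$ and half have $s_{r}=-\frac12$,
and the NS punctures have $s_{r}=0$. If there are none, all $s_{r}$ vanish,
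except that $s_{1}=1$ and $s_{2}=-1$ for an odd spin structure. With this
choice, the theta function $\vartheta[\delta](\sum s_{r}Z_{r})$ of the spin
structure $\delta$ is nonzero on a dense open subset of the moduli space, as
shown in appendix~\ref{app:Z}. We work on this subset for both chiralities.

We will prove that, \emph{for every $k$, every genus, every spin structure and
all transverse states $v_{r}$},
\begin{equation}
F^{\mathrm{conf}}=\mathcal{C}\,F^{\mathrm{LC}}.
\label{eq:main}
\end{equation}
Here $\mathcal{C}$ is a nonzero numerical constant. Its phase depends on the
conventions for ordering operators and choosing branches. The proof does not
use eq.(\ref{eq:onshell}), so the equality also holds off shell.

\subsection{Picture changing operators}

We first supply the missing $B_{M}$. The integral of $\hat{b}$ around $Z_{r}$
is $b_{0}/\alpha_{r}$, which annihilates the vertex operator. If $\hat{c}(x)$
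is inserted at an arbitrary point $x$, the residue theorem then gives
$\sum_{I}B_{I}\,\hat{c}(x)=\pm1$ in the correlation function. Since
$B_{I}^{2}=0$, we may replace
\begin{equation}
\prod_{I=1}^{M-1}B_{I}\tilde{B}_{I}\ \longrightarrow\
\pm\,\hat{c}\hat{\tilde{c}}(x)\prod_{I=1}^{M}B_{I}\tilde{B}_{I}.
\end{equation}

Now consider the state at one interaction point, in the coordinate $y$. There
$\partial\rho=y$ and $B_{I}=b_{-2}$. We use $\xi=\Theta(\beta)$~\cite{Wit}, with
$\Theta$ the step function. By eq.(\ref{eq:Oinv}), $Q_{\mathrm{B}}$
annihilates the product of $\mathcal{O}$ with the transverse and ghost vacua,
which we denote again by $\mathcal{O}$. Eq.(\ref{eq:ghostconv}) gives
\begin{equation}
[[Q_{\mathrm{B}},\beta_{-3/2}],\beta_{-3/2}]=-2b_{-3},
\end{equation}
and hence
\begin{align}
X\mathcal{O}&=Q_{\mathrm{B}}\,\Theta(\beta_{-3/2})\,\mathcal{O}\nonumber\\
&=\Bigl[\delta(\beta_{-3/2})
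\bigl(G^{\mathrm{m}}_{-3/2}+\beta_{-5/2}c_{1}-2b_{-2}\gamma_{1/2}\bigr)
-\delta'(\beta_{-3/2})\,b_{-3}\Bigr]\mathcal{O}.
\end{align}
The term $\frac32\beta_{-3/2}c_{0}$ has been removed by the delta function.
Multiplication by $b_{-2}$ removes the term with $b_{-2}\gamma_{1/2}$.

Put $\Omega=b_{-2}\delta(\beta_{-3/2})|0\rangle$. All four hatted ghosts are
regular on this state, with
\begin{equation}
\hat{b}(0)=b_{-3},\qquad \partial\hat{c}(0)=c_{1},\qquad
\hat{\beta}(0)=\beta_{-5/2},\qquad \hat{\gamma}(0)=\gamma_{3/2}.
\end{equation}
Since $\gamma_{3/2}$ acts as $\partial/\partial\beta_{-3/2}$, we obtain, up to
an overall sign,
\begin{equation}
B_{I}X\mathcal{O}=\Bigl[G^{\mathrm{m}}_{-3/2}
+\hat{\beta}\,\partial\hat{c}(0)-\hat{b}\,\hat{\gamma}(0)\Bigr]\mathcal{O}\,\Omega .
\end{equation}

We expand this in the $\pm$ number. The improvement term in $G_{-3/2}$ is odd
in $\psi^{+}$, so its $\pm$ number is positive. The only part of $G_{-3/2}$
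with negative $\pm$ number comes from the background $P^{+}=y$, and is
$\psi^{-}_{1/2}=\partial/\partial\lambda_{0}$. Because $\mathcal{O}$ is even,
$\partial\mathcal{O}/\partial\lambda_{0}$ has positive $\pm$ number. Therefore
\begin{equation}
K\,B_{I}X\mathcal{O}=\bigl(G^{\perp}+J\bigr)(0)\,\Omega
+(\text{terms of positive $\pm$ number}),
\label{eq:local}
\end{equation}
where
\begin{equation}
J=\psi^{+}P^{-}+\psi^{-}\delta P^{+}
-\hat{b}\,\hat{\gamma}+\hat{\beta}\,\partial\hat{c}.
\label{eq:J}
\end{equation}

The leading terms in eqs.(\ref{eq:leading}) and (\ref{eq:local}) already have
total $\pm$ number $\sum(s_{r}+\tilde{s}_{r})=0$. All the other terms drop
out, including the corrections from $K\tilde{K}$ at the punctures. We are left
with
\begin{equation}
F^{\mathrm{conf}}=\pm\,\mathcal{Z}\prod_{r}\alpha_{r}^{-s_{r}-\tilde{s}_{r}}\;
\Bigl\langle\Bigl\langle\prod_{I}(G^{\perp}+J)(\tilde{G}^{\perp}+\tilde{J})(z_{I})
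\prod_{r}v_{r}\Bigr\rangle_{\perp}\Bigr\rangle_{0}.
\label{eq:reduced}
\end{equation}
Here $\mathcal{Z}$ is the correlation function of the free longitudinal fields
and the ghosts,
\begin{equation}
\mathcal{Z}=\Bigl\langle\hat{c}\hat{\tilde{c}}(x)\prod_{j}\mathcal{B}_{j}
\prod_{I}\Omega\tilde{\Omega}(z_{I})
\prod_{r}c\tilde{c}\,e^{-(1+s_{r})\phi-(1+\tilde{s}_{r})\tilde{\phi}}
|p_{r},s_{r},\tilde{s}_{r}\rangle\Bigr\rangle ,
\label{eq:Z}
\end{equation}
and $\langle\cdots\rangle_{0}$ is the normalized expectation value in the
presence of these insertions. In appendix~\ref{app:Z} we show that
\begin{equation}
\mathcal{Z}\propto\mathcal{E}\prod_{r}\alpha_{r}^{s_{r}+\tilde{s}_{r}}.
\label{eq:Zvalue}
\end{equation}
To prove eq.(\ref{eq:main}), it remains to show that $J$ and $\tilde{J}$ do
not contribute to eq.(\ref{eq:reduced}).

\subsection{Longitudinal variables and ghosts}

The expectation value $\langle\cdots\rangle_{0}$ obeys Wick's theorem, and its
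ghost propagators coincide with the longitudinal ones.

Let $S(z,w)=\langle\psi^{+}(z)\psi^{-}(w)\rangle_{0}$. Near $Z_{r}$, the
fields $\psi^{+}$ and $\hat{\gamma}$ both behave as $w_{r}^{s_{r}}$, while
$\psi^{-}$ and $\hat{\beta}$ both behave as $w_{r}^{-s_{r}}$. All four are
regular at $z_{I}$, and they have the same spin structure. A kernel with these
properties and a unit pole at $z=w$ is unique when
$\vartheta[\delta](\sum s_{r}Z_{r})\neq0$. Hence
\begin{equation}
\langle\hat{\gamma}(z)\hat{\beta}(w)\rangle_{0}=S(z,w).
\label{eq:propS}
\end{equation}

Next consider the following one-form in $w$:
\begin{equation}
\bigl\langle\partial\hat{c}(z)\,
\bigl(\hat{b}\,dw+\hat{\tilde{b}}\,d\bar{w}\bigr)\bigr\rangle_{0}.
\label{eq:oneform}
\end{equation}
It is regular at $Z_{r}$ and $z_{I}$. At $w=z$ it has the singularity
$-dw/(z-w)^{2}$, without residue. Its holomorphic and antiholomorphic parts
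could have simple poles at $x$, but the residue theorem excludes them. Its
periods vanish, because $\mathcal{B}_{j}^{2}=0$. These properties determine
the form uniquely, since a regular harmonic form without periods is zero.

The form
$\langle\delta P^{+}(z)(P^{-}dw+\tilde{P}^{-}d\bar{w})\rangle_{0}$ has the
opposite singularity. It too has no periods, because $X^{-}$ is single-valued.
So it is minus the form (\ref{eq:oneform}). The same argument applies with
$z$ right-moving. For all four combinations of chiralities, we get
\begin{equation}
\langle\partial\hat{c}(z)\,\hat{b}(w)\rangle_{0}=-D(z,w),\qquad
D(z,w)\equiv\langle\delta P^{+}(z)P^{-}(w)\rangle_{0}.
\label{eq:propD}
\end{equation}

Introduce Grassmann parameters $\zeta_{I},\tilde{\zeta}_{I}$ and consider
\begin{equation}
W=\Bigl\langle\exp\sum_{I}
\bigl(\zeta_{I}J(z_{I})+\tilde{\zeta}_{I}\tilde{J}(z_{I})\bigr)\Bigr\rangle_{0}.
\end{equation}
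Since $J$ is bilinear, $\ln W$ is a sum of closed loops. No term of $J$ has a
self-contraction. A longitudinal loop passes alternately through the vertices
$\psi^{+}P^{-}$ and $\psi^{-}\delta P^{+}$. With its $2l$ vertices written in
this order, its value is
\begin{equation}
S(1,2)\,D(2,3)\,S(3,4)\cdots S(2l-1,2l)\,D(2l,1).
\end{equation}
The loop may change chirality along the lines $D$.

To each such loop corresponds one ghost loop, with $-\hat{b}\hat{\gamma}$ in
place of $\psi^{+}P^{-}$ and $\hat{\beta}\partial\hat{c}$ in place of
$\psi^{-}\delta P^{+}$. By eqs.(\ref{eq:propS}) and (\ref{eq:propD}), it has
the same value up to a sign. The vertices give $(-1)^{l}$. The $l-1$
contractions of adjacent fields $\partial\hat{c}\,\hat{b}$ give $(-1)^{l-1}$.
The last contraction is in the order $\hat{b}\,\partial\hat{c}$ and gives $+D$.
The total sign is $-1$, so the two loops cancel, and
\begin{equation}
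W=1 .
\end{equation}

Thus every nonempty product of the operators $J(z_{I})$, $\tilde{J}(z_{I})$
occurring in eq.(\ref{eq:reduced}) has zero expectation value. Together with
eq.(\ref{eq:Zvalue}), this proves eq.(\ref{eq:main}).

The light-cone integrand is regular at the zeros of the theta functions, so
eq.(\ref{eq:main}) extends $F^{\mathrm{conf}}$ across them. In the noncritical
theory, therefore, these zeros produce no spurious poles for any of the
external states considered here.

\section{Conclusions and discussions}\label{sec:concl}

We have shown that the supersymmetric $X^{\pm}$ CFT is a free theory with the
improved generators (\ref{eq:TG}). Its spin fields are those of the free
fermions. Its correlation functions on any light-cone diagram with simple
interaction points are given by eq.(\ref{eq:def}), and satisfy the
superconformal Ward identities. For any transverse theory, the resulting
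conformal gauge string has the light-cone gauge spectrum and the light-cone
gauge integrands. In particular, the linear dilaton regularization has a BRST
invariant form at all loops when spacetime fermions and (R,R) states are among
the external lines.

Eq.(\ref{eq:main}) concerns integrands, one spin structure at a time. We have
not studied the convergence of the moduli integrals, either at the collisions
of interaction points or at the degenerations of the surface, nor the limit
$k\to0$. Finiteness for large $k$ in the linear dilaton background is the
subject of Ref.~\cite{ILD}. Wherever the two integrals converge, or are cut off
in the same way, they agree.

If the fermions are dropped and $k=1$, eq.(\ref{eq:TG}) has the form of the
longitudinal energy-momentum tensor of the semi-light-cone gauge Green-Schwarz
string~\cite{BM,KY}. A connection of this kind was anticipated in
Ref.~\cite{IMR}. It may be possible to use the bosonic version of
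section~\ref{sec:corr} to define loop amplitudes in that formulation.

\appendix

\section{Existence and uniqueness of invariant states}\label{app:inv}

Let $\mathfrak{g}$ be a Lie superalgebra with a homogeneous basis $e_{a}$. Let
it act on formal series $F(t)$ in variables $t_{a}$ of the same parities, with
coefficients in a space $\mathcal{W}$. The $t_{a}$ have degree one, and
$\mathcal{W}$ is graded by finitely many nonnegative degrees. Suppose that
\begin{equation}
e_{a}=\kappa_{a}\frac{\partial}{\partial t_{a}}
+(\text{terms which do not lower the total degree}),\qquad \kappa_{a}\neq0 .
\end{equation}
Then $F\mapsto F(0)$ is a bijection from the invariant series to
$\mathcal{W}$.

To prove this, associate with $F$ the linear map
\begin{equation}
\check{F}:U(\mathfrak{g})\to\mathcal{W},\qquad \check{F}(u)=(uF)(0).
\end{equation}
The ordered monomials $e^{A}$ form a basis of the enveloping algebra
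$U(\mathfrak{g})$. The degree $j$ part of $\check{F}(e^{A})$ is a nonzero
multiple of the degree $j$ part of the coefficient of $t^{A}$ in $F$, plus
terms involving only components of $F$ of total degree less than $|A|+j$. By
induction on the total degree, $F\mapsto\check{F}$ is a bijection onto the
space of all linear maps.

The map associated with $e_{a}F$ is $u\mapsto\check{F}(ue_{a})$. So $F$ is
invariant exactly when $\check{F}$ vanishes on $U(\mathfrak{g})\mathfrak{g}$.
Such a map is specified by the arbitrary value $\check{F}(1)=F(0)$, which
proves the claim.

In section~3.2, $\mathcal{W}$ is spanned by $1$ and $\lambda_{0}$. In
section~4.1 it is the space of transverse states, placed in degree zero.

\section{Evaluation of $\mathcal{Z}$}\label{app:Z}

For NS punctures with $s_{r}=\tilde{s}_{r}=0$ and even spin structures, we use
the known result, eqs.(2.18), (2.20) and (2.21) of Ref.~\cite{IMO}. Their
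product states that in a smooth metric, and in the coordinates
(\ref{eq:coord}), the correlation function (\ref{eq:Z}) is a constant times
$e^{-\Gamma/2}\mathcal{E}$. The free longitudinal fields and the ghosts have
$c=-12$. In the metric $|d\rho|^{2}$ we therefore have
$\mathcal{Z}\propto\mathcal{E}$.

In the general case only the factors from $\psi^{\pm}$ and $\beta,\gamma$
change. For each chirality they are given by the bosonization
formulas~\cite{VV,AS}
\begin{align}
\Bigl\langle\prod_{r}e^{is_{r}H}(Z_{r})\Bigr\rangle
&=Z_{0}^{-1}\,\vartheta[\delta]\Bigl(\sum_{r}s_{r}Z_{r}\Bigr)
\prod_{r<t}E(Z_{r},Z_{t})^{s_{r}s_{t}},\\
\Bigl\langle\prod_{a}e^{q_{a}\phi}(x_{a})\Bigr\rangle
&=Z_{0}\,\frac{\prod_{a<b}E(x_{a},x_{b})^{-q_{a}q_{b}}
\prod_{a}\sigma(x_{a})^{-2q_{a}}}
{\vartheta[\delta]\bigl(\sum_{a}q_{a}x_{a}-2\Delta\bigr)}.
\end{align}
Here $E$ is the prime form, $\sigma$ is Fay's $\frac{g}{2}$-differential and
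$\Delta$ is the Riemann class. The factor $Z_{0}$ does not depend on $\delta$
or on the charges. In our case $q=1$ at $z_{I}$ and $q=-1-s_{r}$ at $Z_{r}$.

The divisor of $d\rho$ is canonical. We can thus lift the points to the
universal cover so that $\sum z_{I}-\sum Z_{r}=2\Delta$ holds exactly. Then
\begin{equation}
\partial\rho(z)=C\,\sigma(z)^{2}\,\frac{\prod_{I}E(z,z_{I})}{\prod_{r}E(z,Z_{r})},
\label{eq:drho}
\end{equation}
with $C$ independent of $z$, because both sides are single-valued
differentials with the same divisor~\cite{Fay}.

The argument of the second theta function is now $-\sum s_{r}Z_{r}$, so the
two theta functions cancel up to a sign. The total exponent of
$E(Z_{r},Z_{t})$ is $-1-s_{r}-s_{t}$. Up to a constant phase, the product of
the two correlation functions therefore equals its value in the known case
multiplied by
\begin{equation}
\prod_{r}\left[\sigma(Z_{r})^{2}\,
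\frac{\prod_{I}E(Z_{r},z_{I})}{\prod_{t\neq r}E(Z_{r},Z_{t})}\right]^{s_{r}}
=\prod_{r}\Bigl(\frac{\alpha_{r}}{C}\Bigr)^{s_{r}}
=\prod_{r}\alpha_{r}^{s_{r}}.
\end{equation}
We have used the residues of eq.(\ref{eq:drho}) and $\sum s_{r}=0$. Including
the right-movers gives eq.(\ref{eq:Zvalue}). For $g=0$ the same calculation
applies without theta functions.

Finally we check that $\vartheta[\delta](\sum s_{r}Z_{r})$ does not vanish
identically for the pictures of section~5.1. On a generic surface, an even
theta function is nonzero at the origin, and an odd one has a nonzero gradient
there. Group the punctures with $s_{r}\neq0$ into pairs of opposite $s_{r}$,
and let the two members of each pair approach each other. The argument then
tends to zero, which settles the even case. For odd $\delta$ there is at least
one pair, say $Z_{1},Z_{2}$. When the other pairs coincide, the leading term is
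\begin{equation}
s_{1}(Z_{1}-Z_{2})\sum_{j}\partial_{j}\vartheta[\delta](0)\,\omega_{j}(Z_{1}),
\end{equation}
where $\omega_{j}$ are the normalized holomorphic differentials. This is
nonzero for generic $Z_{1}$. By analyticity, the theta function is nonzero on a
dense open set.

\end{document}
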